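\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\def\Hom{\mathrm{Hom}}\def\End{\mathrm{End}}\def\Ext{\mathrm{Ext}}
\def\add{\mathrm{add}\,}\def\ind{\mathrm{ind}\,}\def\Sub{\mathrm{Sub}\,}
\def\mC{\mathcal{C}}\def\mF{\mathcal{F}}\def\mT{\mathcal{T}}
\def\mG{\mathcal{G}}\def\mH{\mathcal{H}}\def\Z{\mathbb{Z}}
\def\sS{\mathsf{S}}\def\sC{\mathsf{C}}\def\sB{\mathsf{B}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Derived equivalence classification of cluster tilted algebras of Euclidean type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Bastian's derived equivalence classification from type $\tilde A_n$ to all Euclidean types. Two cluster tilted algebras of Euclidean type are derived equivalent if and only if they are connected by a sequence of two-term tilting complexes with cluster tilted endomorphism algebras. In type $\tilde D_n$ we give explicit combinatorial parameters which form a complete derived invariant.
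\end{abstract}

\section{Introduction}

The cluster category $\mC$ of an acyclic quiver was defined in \cite{BMRRT} as a categorical model for the cluster algebras of Fomin and Zelevinsky. The endomorphism algebras $A_T$ of its cluster-tilting objects $T$ are the cluster tilted algebras \cite{BMR}. All algebras coming from one cluster category have closely related module categories, but their derived categories differ in general.

The derived equivalence classes were determined by Buan and Vatne in type $A_n$ \cite{BV}, and by Bastian in type $\tilde A_n$ \cite{Ba}, where they are given by four parameters. These two results were extended by Bobi\'nski and Buan \cite{BB}, and they are now part of the classification of all gentle algebras by Amiot, Plamondon and Schroll \cite{APS} and Opper \cite{Op}. No other cluster tilted algebras are gentle \cite{ABCP}. Bastian, Holm and Ladkani settled type $E$ by computer \cite{BHLE}. In type $D_n$ they found standard forms, which their invariants separate for $n\le14$ \cite{BHLD}. We know of no published classification in the types $\tilde D$ and $\tilde E$.

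\smallskip

This paper treats all Euclidean types. Let $C_T$ be the Cartan matrix of $A_T$. Given a second cluster-tilting object $T'$, let $G$ be the matrix whose rows are the indices ($g$-vectors) of the summands of $T'$ with respect to $T$. We call $T\to T'$ a \emph{good exchange} if
\[ G\,C_T\,G^{\mathsf T}=C_{T'}. \]
This extends Ladkani's good mutations \cite{La} by allowing several summands to change at once.

\begin{thm}\label{thmA}
Two cluster tilted algebras $A_T$ and $B$ of Euclidean type are derived equivalent if and only if $B\cong A_{T'}$ for some $T'$ obtained from $T$ by a finite sequence of good exchanges.
\end{thm}

Apart from $\tilde A_n$, the only infinite Euclidean family is $\tilde D_n$. Its algebras come from triangulations of a disc with two punctures, and in Definition~\ref{param} we attach parameters to them. If no arc joins the punctures, the parameters are an integer and an unordered pair of finite sequences. Otherwise they are a number $b\in\{1,2\}$ and a conjugacy class in $\Z^2*\Z/2$.

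\begin{thm}\label{thmB}
For $n\ge5$, the parameters form a complete derived invariant of the cluster tilted algebras of type $\tilde D_n$.
\end{thm}

The six classes of type $\tilde D_4$ are listed in Remark~\ref{D4}. In the types $\tilde E_6,\tilde E_7,\tilde E_8$ our proof reduces the classification to a finite computation with integer matrices; we have not tabulated the result. Wild types are not covered.

Theorem~\ref{thmA} is proved by splitting a tilting complex into two-term pieces. This idea is modelled on the argument of Elrifai and Morton for conjugate braids \cite{EM}. For Theorem~\ref{thmB} we first reduce to normal forms, by moves similar to those of \cite{Ba,BHLD}. Then we show that every minimal good exchange preserves the parameters. The larger minimal exchanges need not be computed, because each can be completed to an autoequivalence by exchanges which are already understood.

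\medskip

The paper has the following structure. Section 2 describes good exchanges by torsion pairs, and Section 3 factors derived equivalences in Euclidean type. Section 4 introduces the parameters, and Section 5 the algebras of type $\tilde D_n$. In Section 6 we prove both theorems.

\section{Good exchanges}

We work over an algebraically closed field, with duality $D$. Modules are finite dimensional right modules, and cluster-tilting objects and silting complexes are taken to be basic. Let $\Sigma$ be the suspension of $\mC$. Fix $T=\bigoplus T_i$ and put $A=A_T$ and $F=\Hom_\mC(T,-)$. We write $P_i,I_i,S_i$ for the indecomposable projective, injective and simple modules, and $\chi$ for the Euler form. We use the following results.

\begin{itemize}
\item[(C1)] $F$ induces an equivalence $\mC/(\Sigma T)\to\mathrm{mod}\,A$, we have $F\Sigma^2T=DA$, and $\mathrm{pd}\,DA\le1$, $\mathrm{id}\,A\le1$ \cite{BMR,KR}. If $X,Y$ have no summands in $\add\Sigma T$, then $F\Sigma X=\tau FX$ and $\dim\Hom(X,\Sigma Y)=\dim\Hom(FX,\tau FY)+\dim\Hom(FY,\tau FX)$ \cite{AIR}.
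\item[(C2)] Each $X$ lies in a triangle $T^1\to T^0\to X\to\Sigma T^1$ with $T^i\in\add T$. Sending $X$ to the complex $FT^1\to FT^0$ defines a full functor $\mC\to K^b(\mathrm{proj}\,A)$ whose kernel is generated by the morphisms $\Sigma T\to T$ \cite{BY,FGPPP}. The class of this complex is $\ind X$.
\item[(C3)] This functor gives a bijection $T'\mapsto U$ from cluster-tilting objects to two-term silting complexes, compatible with mutation. These correspond to the functorially finite torsion pairs, by $\mT=\{M:\Hom(U,M[1])=0\}$ and $\mF=\{M:\Hom(U,M)=0\}$ \cite{AIR}.
\item[(C4)] If a functorially finite torsion-free class is strictly contained in, or strictly contains, a torsion-free class $\mF$, then one of its mutations lies between it and $\mF$ \cite[Theorem 3.1]{DIJ}.
\end{itemize}

The letters $T',U,\mT,\mF$ always correspond as in (C3), and $\mH=\mF[1]*\mT$ is the heart of $U$. As usual, $U\ge U'$ means that $\Hom(U,U'[i])=0$ for $i>0$. If $U\ge U'\ge U''$, then a common summand of $U$ and $U''$ is a summand of $U'$.

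Let $\nu=-\otimes^L_ADA$ and $\sigma=\nu^{-1}[1]$. These are autoequivalences of $D^b(A)$. Put $E=\Ext^1_A(DA,A)$ and define two left exact functors on $\mathrm{mod}\,A$ by
\[ \Phi=H^0\nu^{-1}=\Hom_A(DA,-),\qquad \Psi=H^0\sigma^{-1}=\Hom_A(E,-)=D\Ext^1_A(-,A). \]
Applying $F$ to the triangle (C2) for $\Sigma^2T$ gives a projective resolution of $DA$. Applying $\Hom(-,T)$ to it then gives $E\cong\Hom(\Sigma T,T)\cong F\Sigma^{-1}T$, naturally in both copies of $T$. So the components at a vertex $j$ are
\begin{equation}\label{comp}
(\Phi M)_j=\Hom_A(F\Sigma^2T_j,M),\qquad(\Psi M)_j=\Hom_A(F\Sigma^{-1}T_j,M).
\end{equation}
The complexes $\nu A$ and $\sigma A$ correspond to $\Sigma^2T$ and $\Sigma^{-1}T$. Their torsion-free classes are $\ker\Phi$ and $\ker\Psi=\Sub A$, the class of submodules of projectives. For a simple module $S$, either $\nu^{-1}S=\Phi S$, or $\Phi S=0$ and $\sigma S$ is a module. Likewise $\nu S=(\Psi S)[1]$ if $\Psi S\ne0$.

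\begin{dfn}
A torsion-free class is \emph{closed} if it is stable under $\Phi$ and $\Psi$. Equivalently, its torsion class is stable under $-\otimes DA$ and $-\otimes E$. A complex is \emph{good} if it is a tilting complex with cluster tilted endomorphism algebra.
\end{dfn}

\begin{lem}\label{closed}
If $V$ is good and lies in degrees $\le0$, then $\{M:\Hom(H^0V,M)=0\}$ is closed.
\end{lem}

\begin{proof}
The derived equivalence given by $V$ commutes with $\nu$ \cite{Ri}. By (C1) for $\End V$, the functors $\nu^{-1}$ and $\sigma^{-1}$ preserve the class of all $X$ with $\Hom(V,X[i])=0$ for $i\le0$. Now use that $\Hom(V,X)=\Hom(H^0V,H^0X)$ if $X$ lies in degrees $\ge0$.
\end{proof}

\begin{prop}\label{good}
The following are equivalent: {\rm(a)} $T\to T'$ is a good exchange; {\rm(b)} $U$ is tilting and $\End T'\to\End U$ is bijective; {\rm(c)} $U$ is good; {\rm(d)} $\mF$ is closed.
\end{prop}

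\begin{proof}
The sum of the entries of $GC_TG^{\mathsf T}$ is $\chi(U,U)=\dim\End U-\dim\Hom(U,U[-1])$, and $\End T'\to\End U$ is onto. Hence (a) and (b) are equivalent. Clearly (b) implies (c), which implies (d) by Lemma~\ref{closed}.

Assume (d). Then $H^0\nu U=H^0U\otimes DA$ lies in $\mT$, so $D\Hom(U,U[-1])=\Hom(U,\nu U[1])=0$ and $U$ is tilting. Take the triangle $T^1\to T^0\to T'\xrightarrow{w}\Sigma T^1$. An element of the kernel in (b) has the form $fw$, where $f:\Sigma T^1\to T'$ factors through $\add T$. The map $F\Sigma^{-1}f$ takes values in the image of $FT'\otimes E\to F\Sigma^{-1}T'$. This image lies in $\mT$, so $\Sigma^{-1}f$ factors through $T^1\to T^0$. Thus $fw=0$.
\end{proof}

On the level of algebras a good exchange can be undone, since $A[1]$ is a good two-term complex over $\End U$.

\begin{dfn}
A good exchange is a \emph{step} if $\mF$ is minimal among the non-zero closed classes and only finitely many silting complexes lie between $A$ and $U$.
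\end{dfn}

Let $U$ be good, with a finite interval $[A,U]$. By (C4), a maximal chain of good complexes in this interval is a sequence of steps, and it refines to a sequence of mutations. So the cluster-tilting object attached to a member of the chain does not depend on which earlier member is used as the base.

The duality $\Hom_A(-,A)$ reverses the order of silting complexes and inverts $\nu$ and $\sigma$. It turns a step $T\to T'$ into a step $T'\to T$ of the opposite algebras, whose torsion-free class is dual to $\mF[1]\subset\mH$. We call this the \emph{mirror} step.

\begin{lem}\label{kinds}
A minimal non-zero closed class $\mF$ is of one of two kinds:
\begin{itemize}
\item[1)] $\Psi\mF=0$. If moreover $\Phi S=0$ for a simple $S\in\mF$, then $\mF=\add S$.
\item[2)] $\Phi\mF=0$, and every simple $S\in\mF$ satisfies $\Psi S\ne0$ and $\Hom(S\otimes E,\mF)\neq0$.
\end{itemize}
\end{lem}

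\begin{proof}
The functor $\Phi$ takes values in $\Sub A=\ker\Psi$. So $\mF\cap\Sub A$ is closed, and it equals $\mF$ or $0$. In the first case we get 1), because $\add S$ is closed if $\Phi S=\Psi S=0$. In the second case $\Phi\mF=0$. The torsion-free class generated by $\Psi\mF$ is then closed and non-zero, so it is $\mF$. Thus $S\subset\Psi M$ for some $M\in\mF$, and we apply adjunction.
\end{proof}

We have $\Psi\mF=0$ if and only if $U\ge\sigma A$, and $\Phi\mF=0$ if and only if $U\ge\nu A$. So all steps of a chain in $[A,\sigma A]$, and their mirrors, are of the first kind. All steps of a chain in $[A,\nu A]$, and their mirrors, are single mutations or of the second kind.

\begin{lem}\label{persist}
Let $U$ be good and let $\rho$ be an autoequivalence with $A\ge U\ge\rho A\ge A[1]$. Then $\mG=\{M:\rho M\in\mH[1]\}$ is a torsion class. It contains no $M\neq0$ with $\rho M\in\mathrm{mod}\,A$ or $\rho M\in\mF[1]$. The complex $\rho P_i$ is a summand of $U$ if and only if all modules in $\mG$ vanish at $i$.
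\end{lem}

\begin{proof}
The complex $\rho A$ is two-term over $\End U$, and $(\rho\mG)[-1]$ is its torsion-free class in $\mH$. So $\rho\mG$ is a torsion class in the tilted heart $\rho(\mathrm{mod}\,A)$. Both $\mathrm{mod}\,A$ and $\mF[1]$ meet $\mH[1]$ in zero. Finally, a summand of a two-term silting complex is a projective module exactly when it has no morphisms to the shifted torsion-free class.
\end{proof}

\section{Derived equivalences in Euclidean type}

Let $\mC$ be of Euclidean type, and let $R_\lambda$ be the quasi-simple objects of the homogeneous tubes. We can realize $T$ as a tilting module without preinjective summands over a tame hereditary algebra \cite{BMRRT}. It generates the $R_\lambda$ and all but finitely many indecomposable rigid modules. The index of a module generated by $T$ is its dimension vector, written in the basis given by $T$. Hence $g=\ind R_\lambda$ is the null root, and \emph{the directions of the classes of infinitely many distinct two-term silting complexes converge to the direction of $g$}. Put
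\[ R=FR_\lambda,\qquad\theta=\chi(g,-),\qquad q(T)=\chi(g,g). \]

We can also realize $T$ as a tilting sheaf on a domestic weighted projective line. Then $\Sigma=\tau$ and $\Hom_\mC(X,Y)=\Hom(X,Y)\oplus\Ext^1(X,\tau^{-1}Y)$ \cite{GL,BKL}. Let $W\ne0$ be the vector bundle part of $T$. The other summands have no morphisms to the simple sheaf $R_\lambda$. Therefore:
\begin{itemize}
\item[$(*)$] If all morphisms $T\to R_\lambda$ factor through $\add\Sigma^jT$, then the universal map $W\to(\tau^jW)^r$ is injective on the fibre at $\lambda$, and hence injective.
\end{itemize}

\begin{lem}\label{R}
{\rm(a)} $\theta(R)=0$, and $\theta(L)<0$ for $0\ne L\subsetneq R$.
{\rm(b)} $\theta(R\otimes DA)=q(T)=-\theta(\Phi R)$.
{\rm(c)} $\Psi R\ne0$.
{\rm(d)} $q(T)\le0$, with equality if and only if $\Phi R=0$.
\end{lem}

\begin{proof}
(a) By (C1), $R=\tau R$ is a brick. Now use $\theta(L)=\dim\Hom(R,L)-\dim\Hom(L,\tau R)$.

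(b) Let $X$ be the minimal projective presentation of $R$. The cohomology of $\nu X$ in degrees $-1,0$ is $R$, $R\otimes DA$, and hence that of $X$ is $\Phi R$, $R$. Moreover $\chi(X,\nu X)=\chi(X,X)=q(T)$.

(c) If $\Psi R=0$, then by \eqref{comp} all morphisms $\Sigma^{-1}T\to R_\lambda$ factor through $\add\Sigma T$. So $(*)$ applies with $j=2$. This is impossible, since $\tau$ lowers the maximal slope of a subbundle.

(d) The module $\Phi R=H^{-1}X$ is a quotient of $F\Sigma^{-1}R_\lambda=R$. It is a proper quotient by (c), since it lies in $\Sub A$. Apply (a) and (b).
\end{proof}

\begin{lem}\label{finite}
Let $q(T)<0$. Then the intervals $[A,\sigma A]$ and $[A,\nu A]$ are finite. There are only finitely many closed classes, and they are functorially finite.
\end{lem}

\begin{proof}
Suppose that a closed class $\mF$ contains infinitely many functorially finite torsion-free classes. Their complexes $U'$ satisfy $\chi(U',-)\ge0$ on $\mT$. In the limit $\theta\ge0$ on $\mT$. By Lemma~\ref{R}(a), $R$ lies in $\mT$ or in $\mF$, and (b) excludes $R\in\mT$. So $R\in\mF$. By (c) and (d), $\mF$ is neither $\ker\Psi$ nor $\ker\Phi$. This proves the first claim.

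If a closed class $\mF$ is not functorially finite, then (C4) gives infinitely many functorially finite classes on both sides of it. So $R\in\mF$ and $\theta\le0$ on $\mF$, contradicting $\theta(\Phi R)>0$. Finally, a good complex $U$ has $\chi(U,U)>0$. Infinitely many of them would give $q(T)\ge0$.
\end{proof}

\begin{prop}\label{factor}
Suppose that $q<0$ for $T$ and for all objects obtained from $T$ by steps. Then every cluster tilted algebra derived equivalent to $A_T$ is obtained from $A_T$ by finitely many steps.
\end{prop}

\begin{proof}
By Lemmas~\ref{kinds} and \ref{finite}, every non-zero closed class contains the class of a step. As there are only finitely many good two-term complexes, every good exchange is a sequence of steps.

Let $V$ be a good complex in degrees $[-l,0]$, with $l\ge1$. By Lemmas~\ref{closed} and \ref{finite}, the torsion class generated by $H^0V$ belongs to a good two-term complex $U$. The aisle of $U$ consists of the complexes in degrees $\le0$ with $H^0\in\mT$. It contains $V$, so $U\ge V$. The cone of a map $V^r\to M$ onto a quotient of $(H^0V)^r$ lies in degrees $\le-1$. Hence this aisle is generated under extensions by $V$ and the complexes in degrees $\le-1$. Since $V\ge A[l]$, we get $V\ge U[l-1]$. Over $\End U$ the complex $V$ therefore lies in degrees $[1-l,0]$, and we use induction on $l$.
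\end{proof}

\begin{lem}\label{typeE}
In type $\tilde E$, if $q(T)=0$ then $A_T$ is hereditary.
\end{lem}

\begin{proof}
By the proof of Lemma~\ref{R}(d), all morphisms $T\to R_\lambda$ factor through $\add\Sigma^{-1}T$, for every $\lambda$. In the notation of \cite{GL}, $\tau^{-1}$ is the twist by $\vec x_1+\vec y$, where $\vec y=\vec x_2+\vec x_3-\vec c$. So $(*)$ gives an embedding $W(-\vec x_1)\to W(\vec y)^r$.

Suppose that $T$ has a torsion summand, and number the weighted points so that it lies at the first. By Serre duality $\Hom(W,S)=0$ for some simple sheaf $S$ at this point. Let $\pi$ be the exact quotient functor which kills the other simple sheaves there. Its target is the weighted projective line with weights $(1,p_2,p_3)$. The semisimple sheaf $W/W(-\vec x_1)$ does not involve $S$, so $\pi W$ embeds into $(\pi W)(\vec y)^r$. But $\vec y$ has degree $1/p_2+1/p_3-1$, which is negative for any two weights of type $\tilde E$. Comparing maximal slopes gives a contradiction.

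Thus $T=W$. A non-zero map $W\to\tau^2W$ would give a non-zero composition $T\to\Sigma^2T\to R_\lambda$ for some $\lambda$. The second factor passes through $\add\Sigma T$, so this is impossible. Hence $\Ext^1(W,\tau^{-1}W)=0$, and $A_T$ is the endomorphism algebra of a tilting sheaf. It has finite global dimension, so it is hereditary by (C1).
\end{proof}

\section{Triangulations and their parameters}

In type $\tilde D_n$ the cluster-tilting objects are the tagged triangulations of a disc with two punctures and $N=n-2$ boundary points. Mutations are flips, and $\Sigma$ rotates the boundary anti-clockwise by one point and changes all tags \cite{FST,QZ}. The same holds in types $A$ and $D$, with fewer punctures. Changing all tags at a puncture does not change the algebra, so we describe a single $T$ by an ideal triangulation. Reflecting it gives the opposite algebra.

From now on $N\ge3$. Then two triangulations with isomorphic quivers differ by an orientation preserving homeomorphism and changes of tags \cite[Section 8]{BS}. Every isomorphism of the quivers arises in this way, as one sees by mutating to an acyclic quiver whose automorphisms only swap twin leaves.

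An arc is a \emph{chord} if both ends lie on the boundary, and a \emph{core arc} if both ends are punctures. Any other arc is a \emph{spoke}, unless it is the folded side of a self-folded triangle. A triangle with all vertices on the boundary is an \emph{ear}, a \emph{line triangle} or an \emph{inner triangle} if it has two, one or no boundary sides. Line triangles and inner triangles give the arrows and the oriented $3$-cycles which are counted in \cite{Ba}.

A triangle with two spokes is a \emph{spike} $\sS$ if its third side is a chord, and a \emph{contact} $\sC$ if its third side is a boundary segment. We write $\sB$ if its third side is a core arc. A self-folded triangle whose loop is a chord also counts as a spike.

We call $T$ \emph{joined} if it has core arcs. Its core is then a single arc or a self-folded triangle, and the number $b$ of triangles $\sB$ is $2$ or $1$, respectively. The \emph{hubs} of $T$ are the core if $T$ is joined, and the two punctures otherwise. Reading anti-clockwise round a hub gives a cyclic word in $\sS,\sC,\sB$, its \emph{pattern}. A \emph{run} is a maximal subword $\sC^\ell$. If $T$ is not joined, then exactly one spike at each puncture, its \emph{bridge}, faces the other puncture. Behind any other spike lies a triangulated polygon. If it has $s$ line triangles and $t$ inner triangles, it has $s+2t+2$ boundary segments.

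\begin{dfn}\label{param}
\begin{itemize}
\item[1)] Let $T$ be not joined, and let $p$ be a puncture with runs of lengths $\ell_1,\ell_2,\dots$. Let $w_p$ be the number of spikes at $p$ plus $\sum\lfloor\ell_j/2\rfloor$. Let $k_p$ be the number of runs of even length. These runs cut the disc into sectors. Number the sectors $0,1,\dots,k_p-1$ anti-clockwise, so that sector $0$ contains the other puncture. In sector $i$, let $s_i$ be the number of line triangles plus the number of odd runs, and let $t_i$ be the number of inner triangles. Put
\[ \pi_p=\bigl(w_p,\,k_p,\,(s_i,t_i)_{1\le i<k_p}\bigr). \]
The \emph{parameters} of $T$ are the unordered pair $\{\pi_p,\pi_{p'}\}$ of the two punctures and the total number $t(T)$ of inner triangles.
\item[2)] Let $T$ be joined. In its pattern substitute
\[ \sB\mapsto u^{-1},\qquad \text{a run }\sC^\ell\mapsto z^{\ell-1}u,\qquad\sS\mapsto u^sv^t, \]
where $s$ and $t$ count the line triangles and inner triangles behind the spike. The \emph{parameters} of $T$ are $b$ and the conjugacy class of this \emph{word} in $\langle u,v,z\mid uv=vu,\ z^2=1\rangle$.
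\end{itemize}
\end{dfn}

The parameters depend only on the algebra $A_T$.

\begin{eg}
Take the pattern $\sB\sB\,\sC\sC\,\sS\,\sC\sC\,\sS\,\sC\sC$ with $(s,t)=(0,0)$ and $(1,0)$. It has type $\tilde D_{13}$, and its word is conjugate to $u^{-1}zuzu^2z$. The reflected triangulation has the exponents $-1,1,2$ in the opposite cyclic order. By Theorem~\ref{thmB}, this algebra is not derived equivalent to its opposite.
\end{eg}

Let $\sS_0$ denote a spike with just an ear behind it. Let $\sS^+$ arise from $\sS$ by inserting a line triangle directly behind it, and let $*$ be any letter other than $\sC$. Flipping the spoke marked by a bar gives
\begin{gather*}
\text{(F1)}\ \ {*}\,\sC|\sS\leftrightarrow{*}\,\sS^+,\qquad
\text{(F2)}\ \ {*}\,\sC|\sC\sC\leftrightarrow{*}\,\sS_0\sC,\qquad
\text{(F3)}\ \ \sB|\sS\leftrightarrow\sS\sB,\\
\text{(F4)}\ \ {*}\,\sC|\sB\,{*}\leftrightarrow{*}\,\sB\sC\,{*},\qquad
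\text{(F5)}\ \ \sC\sB|\sC\sC\leftrightarrow\sC\sC\sB\sC.
\end{gather*}
We use the same names for the mirror images. By Definition~\ref{param}, all these flips preserve the parameters.

\section{Cluster tilted algebras of type $\tilde D_n$}

The algebra $A_T$ is the Jacobian algebra of the triangulation \cite{LF}. We use the following unreduced presentation, for any disc with at most two punctures. The vertices are the arcs, and each angle between two arcs gives an arrow, directed anti-clockwise round its marked point. Paths are read from left to right. The arc ends at a boundary point are linearly ordered by the arrows; they form its \emph{fan}.

For an arrow $\gamma$ at a puncture of valency $m$, let $\gamma^*$ be the complementary path of length $m-1$ round the puncture. For an arrow at the boundary put $\gamma^*=0$. The relations are $\alpha\beta=\gamma^*$ if $\alpha\beta\gamma$ is the cycle of a triangle, and $\gamma^*=0$ if $\gamma$ lies in a contact. For a self-folded triangle this presentation is not basic: the projective of the loop is the sum of the projectives of the two tagged arcs.

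\begin{lem}\label{basis}
The following paths form a basis: the trivial paths; the paths along a fan; the paths of length $1,\dots,m-1$ round a puncture of valency $m$, except $\gamma^*$ for $\gamma$ in a contact; and one cycle round a puncture for each core arc.
\end{lem}

\begin{proof}
Let $\beta\alpha$ turn round a marked point, and let $\alpha'$ follow $\alpha$ in its triangle. If $\alpha\alpha'\neq0$, it equals a path round a puncture. This path is trivial or begins with the arrow following $\beta$ in its triangle, so that the relations apply again. Thus $\beta\alpha\alpha'$ vanishes, or shortens to a listed path at a puncture of valency at most two. The cycle round a puncture vanishes at a spoke. Hence the listed paths span. Those from $i$ to $j$ correspond to the intersections of $j$ with $\Sigma^{-1}i$, namely the crossings near the boundary and the tagged intersections at the punctures. Their number is $\dim\Hom_\mC(T_j,T_i)$ by \cite[Theorem 1.1]{QZ}.
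\end{proof}

Number the spokes of a hub consecutively in the anti-clockwise direction.

\begin{lem}\label{table}
Let the spoke $i$ have the position $WX|YZ$ in the pattern.
\begin{itemize}
\item[(a)] $\Phi S_i\ne0$ holds exactly in the following cases.
\begin{itemize}
\item[--] $X=\sS$. Then $S_{i-1}\subset\Phi S_i$. If a run of length $\ge2$ precedes $X$, then $\Phi S_i$ contains the module of length two with top $S_{i-2}$ and socle $S_{i-1}$.
\item[--] $WX=\sC\sC$. Then $\Phi S_i=S_{i-2}$ and $P_i=I_{i-2}$.
\item[--] $XY=\sB\sC$ and $W\ne\sC$. Then $\Phi S_i$ contains the simple of the last arc in the fan of $i$.
\end{itemize}
\item[(b)] $\Psi S_i=0$ holds exactly if $Y=\sS$, or $YZ=\sC\sC$, or $XY=\sC\sB$ and $Z\ne\sC$. Hence $\Phi S_i=\Psi S_i=0$ holds exactly at the bars in {\rm(F1)--(F5)}.
\item[(c)] The cases with $\Phi S_i=0\ne\Psi S_i$ are the following.
\begin{itemize}
\item[i)] ${*}\,\sC|\sC\,{*}$. Then $\Psi S_i$ is supported on the fan of $i+1$, and $S_i\otimes E$ on the fan of $i-1$.
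\item[ii)] ${*}\,\sC|\sB\sC$. Then $\Psi S_i=S_{i+2}$.
\item[iii)] $\sC\sB|\sC\,{*}$. Then $S_i\otimes E=S_{i-2}$.
\item[iv)] $\sB|\sB$. Then $\Psi S_i$ is supported on $i+1$ and, if $Z=\sC$, on $i+2$.
\end{itemize}
\item[(d)] Let $T$ be joined, and let the chord $k$ be last in a fan of at least two arcs. If $\Phi S_k\ne0$, then $k$ cuts off an ear, and $\Phi S_k$ contains the simple of the last arc at the other end of $k$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The module $\Phi S_i$ consists of the elements of $P_i$ which are killed from the left by the radical. Let $m$ be the valency of the puncture of $i$. Let $x_j$ and $y_j$ be the paths of length $j$ from $i$ round the puncture and along the fan. There are no $y_j$ with $j\ge1$ if $X=\sC$. Let $\delta$ and $\varepsilon$ be the arrows into $i$ at the puncture and in the fan; $\varepsilon$ exists if and only if $Y\ne\sC$. The relations give:
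\begin{itemize}
\item for $j<m$, $\delta x_j=0$ exactly if $X\ne\sB$ and either $j=m-1$, or $j=m-2$ and $W=\sC$;
\item $\varepsilon y_j\ne0$, while $\varepsilon x_1\neq0$ exactly if $Y=\sB$, and $\varepsilon x_j=0$ for $j\ge2$;
\item $\delta y_1\ne0$ exactly if $X=\sB$, and $\delta y_j=0$ for $j\ge2$, except that $\delta y_2=\delta x_{m-2}$ if $WX=\sB\sB$.
\end{itemize}
For $X=\sS$ we find $x_{m-1}$ in $\Phi S_i$, and also $x_{m-2}$ after a run of length $\ge2$. For $X=\sC$ we have $x_{m-1}=0$, and we find just $x_{m-2}$ if $W=\sC$, and nothing otherwise. For $X=\sB$ we find nothing if $Y\ne\sC$. If $Y=\sC$ we find the $y_j$ with $j\ge2$, where $y_2$ is replaced by $y_2-x_{m-2}$ if $W=\sB$. Such paths exist if and only if $W\neq\sC$.

(b) This is the mirror image of (a).

(c) The list follows from (a) and (b). In i), ii) and iv) the radical of $P_i$ is generated by one arrow $\alpha$. So $D\Psi S_i=\Ext^1(S_i,A)$ consists of the combinations $a$ of paths to the target of $\alpha$ such that $\alpha w=0$ implies $aw=0$, taken modulo $A\alpha$. In i) only paths in the fan of $i+1$ remain modulo $A\alpha$. In ii) let $w$ be the arrow from the core to $i+1$. Among the remaining paths, only the one from $i+2$ round the puncture is killed by $w$. In iv) we have $\alpha:i\to i-1$, and we take the path $w$ from $i-1$ through the core to $i+1$. It kills only the paths round the puncture from $i+1$ and, if $Z=\sC$, from $i+2$. The claims on $S_i\otimes E$ are mirror images.

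(d) If $k$ has an incoming arrow at both ends, then $\Phi S_k=0$. So $k$ is first in its other fan, which means that it cuts off an ear. Then $P_k$ is uniserial along that fan.
\end{proof}

Indices are shear coordinates \cite{Re}. More precisely, move the boundary ends of a tagged arc $\gamma$ clockwise by half a segment, and let its other ends spiral according to their tags. A crossing of this curve with an arc $i$ contributes $\pm1$ to $(\ind\gamma)_i$ if the curve turns round different ends of $i$ in the two adjacent triangles, and $0$ otherwise. Let $\epsilon_p(\gamma)$ be the number of plain ends of $\gamma$ at a puncture $p$ minus the number of notched ends. Each passage by $p$ contributes $+1$ and $-1$ to the arcs at $p$, and each spiral contributes one sign. Hence, summing over the tagged arcs of $T$,
\begin{equation}\label{tags}
\sum_i\epsilon_p(T_i)\,(\ind\gamma)_i=\epsilon_p(\gamma).
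\end{equation}

\begin{lem}\label{local}
Let $\Delta\ne\Delta'$ be contacts at one hub. Let $J$ be the set of non-core arcs inside the sector which runs anti-clockwise from $\Delta$ to $\Delta'$. If $M$ is supported on $J$, then $\Phi M$ and $\Psi M$ are supported on $J$ and the sides of $\Delta$ and $\Delta'$.
\end{lem}

\begin{proof}
Let $j$ be any other arc. Its boundary ends are at least one segment away from the sector. The curves of $\Sigma^2j$ and $\Sigma^{-1}j$ arise from $j$ by moving these ends by one and a half segments. So they cross arcs of $J$ only while turning round one of the two boundary corners of the sector, or while spiralling round a puncture of the hub. Their shear coordinates vanish on $J$. Hence the tops of $F\Sigma^2T_j$ and $F\Sigma^{-1}T_j$ avoid $J$, and \eqref{comp} applies.
\end{proof}

\begin{lem}\label{qD}
We have $q(T)<0$, unless $T$ is not joined and $w_p=w_{p'}=1$.
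\end{lem}

\begin{proof}
Being the limit direction of indices, $g$ is up to a positive factor the shear vector of the closed curve round both punctures. Its coordinates add up to zero at each marked point. So Lemma~\ref{basis} gives
\[ 2q(T)=-\sum_{\text{spokes }i}g_i^2-2\sum_{\text{contacts }(i,i+1)}g_ig_{i+1}. \]
On spokes, $g$ has the values $1$ and $-1$ at the two sides of a bridge, or at the two ends of a maximal subword without $\sB$, and vanishes elsewhere. Each such pair contributes $-2$, unless it bounds a contact; then it contributes $0$. If $T$ is joined, some contribution is negative since $N\ge3$. Otherwise a puncture contributes $0$ only for the patterns $\sS$ and $\sS\sC$, that is, for $w_p=1$.
\end{proof}

Cut $T$ along a chord $k$ and attach an ear to both copies of $k$. This gives two triangulations $T^0$ and $T^1$, and we say that $T$ arises by \emph{gluing} them. One of them, say $T^0$, has at least three boundary points.

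\begin{lem}\label{glue}
\begin{itemize}
\item[(a)] A good exchange of $T^0$ which keeps $k$ remains a good exchange after gluing $T^1$.
\item[(b)] If $A_T$ and $A_{T'}$ are derived equivalent and have the same patterns, then $t(T)=t(T')$.
\end{itemize}
\end{lem}

\begin{proof}
Let $c,c^0,c^1$ count the paths in Lemma~\ref{basis}. Then $c^0_{kk}=1$, and for $i,j\in T^0$ and $l,l'\in T^1$ we have
\[ c_{ij}=c^0_{ij}+(c^1_{kk}-1)c^0_{ik}c^0_{kj},\qquad c_{il}=c^0_{ik}c^1_{kl},\qquad c_{li}=c^1_{lk}c^0_{ki},\qquad c_{ll'}=c^1_{ll'}. \]
These formulas are compatible with every base change on $T^0$ which fixes the basis vector $k$. Gluing does not change the indices of the arcs on the side of $T^0$. This proves (a).

Subtract $c^0_{ik}$ times row $k$ from row $i$, for $i\in T^0\setminus\{k\}$, and treat the columns likewise. This shows that $\mathrm{coker}\,C_T\cong\mathrm{coker}\,C_{T^0}\oplus\mathrm{coker}\,C_{T^1}$. Cutting along all chords, we find that $\mathrm{coker}\,C_T$ is the sum of $(\Z/2)^{t(T)}$ and a group which depends only on the patterns. This cokernel is a derived invariant, so (b) follows.
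\end{proof}

\section{Derived equivalence classification}

We first construct enough derived equivalences to reach a normal form.

\begin{lem}\label{moves}
The following operations are realized by good exchanges:
\begin{itemize}
\item[1)] the flips {\rm(F1)--(F5)}, and the flip of a chord between a line triangle and an inner triangle;
\item[2)] \emph{sliding}: if $T^0$ has two adjacent ears, gluing $T^1$ at one of them instead of the other;
\item[3)] \emph{turning}: moving the boundary side of a line triangle to its opposite corner, while keeping what lies behind its two chords.
\end{itemize}
\end{lem}

\begin{proof}
1) Up to mirror symmetry, the simple $S$ of the flipped arc has $\Phi S=\Psi S=0$, so $\add S$ is closed. For spokes this is Lemma~\ref{table}(b). The chord may be assumed last in a fan. It then has incoming arrows at both ends, and the one in the inner triangle spans a simple submodule of $A$.

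2) The chords of the two ears are $k$ and $\Sigma^2k$. The good exchange $T^0\to\Sigma^2T^0$ keeps $\Sigma^2k$, and Lemma~\ref{glue}(a) applies.

3) Cut along a chord $k$ of the line triangle, and let $T^0$ be the part containing this triangle, with algebra $A$. Up to mirror symmetry $k$ is a source, so $S_k\otimes DA=S_k\otimes E=0$. Hence the upward mutation of $\sigma A$ at $k$ is good. It lies in $[A,\sigma A]$, because $\sigma S_k\in(\mathrm{mod}\,A)[1]$. Its triangulation is $\Sigma^{-1}\mu_kT^0$, which contains $k$. Apply Lemma~\ref{glue}(a).
\end{proof}

\begin{lem}\label{polygons}
By these operations, a polygon behind a spike or between the bridges can be replaced by any other with the same numbers $s$ and $t$. Everything behind two consecutive spikes can be gathered behind either of them, the other becoming $\sS_0$.
\end{lem}

\begin{proof}
A polygon between the bridges has two root sides. In a polygon with one root we choose an ear as second root. By turning and flipping, move all line triangles next to the first root, and turn them to the same side. The rest is a binary tree of inner triangles. Slide the second root to the last leaf of an inner triangle with two leaves, and regard the third side of this triangle as the new second root. Induction gives a form which depends only on $(s,t)$.

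Of two consecutive spikes, one is not a bridge. Turn its line triangles so that its polygon has an ear next to the other spike. Slide the contents of the other spike into this ear. If required, slide everything back afterwards.
\end{proof}

\begin{prop}\label{normal}
Triangulations with the same parameters are connected by the operations of Lemma~\ref{moves}. If two triangulations are not joined and have the same pair $\{\pi_p,\pi_{p'}\}$, these operations bring them to the same patterns.
\end{prop}

\begin{proof}
By (F2) we can shorten all runs to length at most two, and (F1) removes a single $\sC$ next to a spike. Using (F2) twice gives
\begin{equation}\label{pass}
{*}\,\sS_0\sC\sC\,{*}\ \leftrightarrow\ {*}\,\sC\sC\sC\sC\,{*}\ \leftrightarrow\ {*}\,\sC\sC\sS_0\,{*}.
\end{equation}
Let $T$ be not joined. We may assume that all runs have length two, so that $p$ has $w_p-k_p$ spikes. By Lemma~\ref{polygons} and \eqref{pass}, we can leave one spike in each sector $i\ge1$ and place all spare spikes, as $\sS_0$, directly before the bridge. The numbers $(s,t)$ of the polygon between the bridges are determined by the parameters and $n$. This is the normal form.

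Now let $T$ be joined. We proceed in three stages.

\smallskip\noindent\emph{Stage 1: all runs get length two.}
A remaining single $\sC$ lies in a subword $\sB\sC\sB$. If $\sS$ follows, apply (F4) and (F1). Otherwise $\sC\sC$ follows, and we apply (F5) and (F1). This fails only for the pattern $\sB\sC\sB\sC\sC$, where $N=3$. It is the only outcome for $N=3$ with an even run, so it is the normal form for its parameters. In all other cases let $k$ be the number of runs. Let the $i$-th sector between them contain $b_i$ letters $\sB$, $s_i$ line triangles and $t_i$ inner triangles. For $k\ge1$ the word is conjugate to $\prod_iu^{d_i}v^{t_i}z$, where $d_i=s_i-b_i+1$. By (F3), the letters within a sector can be reordered.

\smallskip\noindent\emph{Stage 2: the word becomes cyclically reduced.}
Suppose that $k\ge2$ and $(d_i,t_i)=(0,0)$. If $b_i=1$, arrange the sector as $\sS_0\cdots\sS_0\sB$. If $b_i=2$, then $s_i=1$, and (F1), (F4) arrange it as $\sS_0\cdots\sS_0\sB\sC\sB$. Absorb the spikes into the preceding run by (F2). Then apply (F5) once or twice. Both neighbouring runs become odd, and after repeating Stage 1 the number $k$ has dropped by two. So we may assume that $k\le1$ or that all $(d_i,t_i)\neq(0,0)$. By the conjugacy theorem for free products, the parameters now determine $k$ and the cyclic sequence of the $(d_i,t_i)$. For $k=0$ they determine the total numbers $s$ and $t$.

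\smallskip\noindent\emph{Stage 3: the letters are distributed.}
Let $k\geq2$. Always $b_i\ge\max(0,1-d_i)$. If this inequality is strict, then $b_i,s_i\ge1$. The next sector has at most one $\sB$, so it contains a spike by Stage 2. The flips
\[ \sS^+\sB\,\sC\sC\,\sS\ \leftrightarrow\ \sS\,\sC\sB\sC\sC\,\sS\ \leftrightarrow\ \sS\,\sC\sC\sB\sC\,\sS\ \leftrightarrow\ \sS\,\sC\sC\,\sB\sS^+ \]
move one $\sB$ and one line triangle into the next sector. So we can make $b_i$ minimal for all $i\ne1$. By Lemma~\ref{polygons} and \eqref{pass}, we then move all spare spikes into sector $1$. A sector $i\neq1$ keeps no spike if $(d_i,t_i)=(-1,0)$, and one spike otherwise. Finally, for any $k$, put the letters $\sB$ last in each sector and gather its contents behind the first spike. The result is determined by the parameters and $n$.
\end{proof}

Our next aim is to show that a step $T\to T'$ cannot change the parameters. We begin with the core. A tagged core arc $e$ satisfies $\Sigma^2e=e$. So $\nu P_e=P_e$, and $\End P_e$ has dimension two. Thus $P_e$ is $0$-spherical. Its twist $\mathrm{Tw}_e$ is an autoequivalence \cite{ST}, which sends $P_e$ to $P_e[1]$ and fixes the modules vanishing at $e$. The complex $\mathrm{Tw}_eA$ is two-term, with torsion-free class $\Sub P_e$. If $b=1$, there are no morphisms between the two core projectives.

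\begin{lem}\label{core}
Let $T\to T'$ be a step with $T$ joined. If $\mF$ contains the simple of a core arc, then $A_{T'}\cong A_T$. Otherwise $T'$ contains the core of $T$.
\end{lem}

\begin{proof}
Let $S_e\in\mF$. The modules $\Phi^jS_e$ form an increasing chain in $\Phi P_e=P_e$. Their union $M$ lies in $\mF$ and satisfies $\Phi M=M$. A path $y$ from $e$ to a spoke $j$ defines a map $I_j\to I_e=P_e$ with image $D(Ay)$, and $y\in\Phi M$ if this image lies in $M$. Apart from its socle, the image involves only spokes which follow $j$ round the puncture before the core is reached. Each spoke occurs once in $P_e$. So descending induction on the length of $y$ gives $\mathrm{rad}\,P_e\subset M$. Hence $P_e\in\mF$. By minimality $\mF=\Sub P_e$ and $U=\mathrm{Tw}_eA$.

By \eqref{comp}, the modules of $\mF$ which vanish on the core form a closed class. In the second case this class is non-zero, so it is $\mF$. Then each $P_e$ lies in $\mT$ and is a summand of $U$.
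\end{proof}

By this lemma and its mirror, it remains to consider steps where $T$ and $T'$ have the same core, possibly empty. They then have the same hubs. Such a step is \emph{passive} at a hub $h$ if neither it nor its mirror has the simple of a spoke at $h$ in its torsion-free class. It is \emph{large} at $h$ if $\mF$ contains the simple of a spoke at $h$ and the step is not a single flip. By Lemma~\ref{table}(b), a step is passive at $h$, or one of (F1)--(F5), or large at $h$, or its mirror is large at $h$. By the \emph{data} at $h$ we mean $\pi_p$ if $h$ is a puncture $p$, and the parameters if $h$ is the core.

\begin{lem}\label{passive}
A step which is passive at $h$ preserves the data at $h$.
\end{lem}

\begin{proof}
If $h$ has no spokes in $T$ and none in $T'$, there is nothing to show. So let $T$ have spokes at $h$. For an arc $i$ of $T$ at $h$ we have $S_i\in\mT\subset\mH$. For $\gamma\in T'$, the number $(\ind\gamma)_i$ is the multiplicity in $S_i$ of the simple object of $\mH$ belonging to $\gamma$. So it is non-negative. Apply \eqref{tags} to the punctures of $h$. We find that $T'$ has spokes at $h$, and that the simple of each of them occurs in exactly one of these $S_i$, once, with $i$ a spoke at the same puncture. Simples of arcs away from $h$ do not occur, and the simple of a core arc $e$ occurs only in $S_e$, once. Hence $T'$ has at least as many spokes at $h$ as $T$. By the mirror argument the numbers are equal. So the $S_i$ are exactly the simple objects of $\mH$ at $h$. Their extension groups show that the spokes have the same cyclic order, and that the letters $\sB$ have the same positions.

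Let $i$ be the second side of a contact of $T$ at $h$. All composition factors of $P_i$ lie at $h$. So $P_i\in\mT$ and $i\in T'$. The composition factors of $P_i$ in $\mH$ are the same, so $i$ does not follow a spike in $T'$. Thus the contact belongs to $T'$. With the mirror argument, $T$ and $T'$ have the same contacts and the same pattern at $h$.

The modules of $\mF$ vanish on the core and on the sides of these contacts. So $\mF$ is a direct sum of classes supported on the sectors between the contacts. Each of them is closed by Lemma~\ref{local}. By minimality $T$ and $T'$ differ in only one sector. If it contains another hub, the data at $h$ are unchanged. Otherwise all patterns agree, and Lemma~\ref{glue}(b) shows that the sector keeps its number of inner triangles. Counting boundary segments, it also keeps its number of line triangles.
\end{proof}

\begin{lem}\label{second}
Let a step of the second kind be large at $h$. Then no contact of $T$ at $h$ belongs to $T'$, and $T'$ shares a contact at $h$ with $\Sigma^2T$.
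\end{lem}

\begin{proof}
Every spoke $i$ with $S_i\in\mF$ has one of the types in Lemma~\ref{table}(c). We claim that type i) occurs at $h$. In type iv) the spoke $i+1$ has none of the four types. So in types ii) and iv) we get $S_{i+2}\in\mF$, of type i) or ii). In type iii), Lemma~\ref{kinds} gives $S_{i-2}\in\mF$, of type i) or iii). If type i) never occurs, the pattern is $(\sC\sB)^b$, which contradicts $N\ge3$.

Let $i$ have type i). Suppose that a contact $\Delta'$ at $h$ belongs to $T'$. It is not in the run of $i$, because $i\notin T'$. Let $\Delta$ be the contact between $i$ and $i+1$, and take $J$ as in Lemma~\ref{local}. The modules of $\mF$ vanish on the sides of $\Delta'$. They vanish at $i+1$, since $P_{i+1}$ is injective and $\Phi\mF=0$. Let $M\in\mF$ be supported on $J$. Then $\Psi M$ vanishes at $i$. Otherwise $S_i\subset\Psi M$, which gives a non-zero map $S_i\otimes E\to M$ between modules with disjoint supports. Hence the modules of $\mF$ supported on $J$ form a closed class. It contains $\Psi S_i\neq0$ but not $S_i$, contradicting minimality.

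Now use Lemma~\ref{persist} with $\rho=\nu$. The module $\nu P_{i-1}=P_{i+1}$ is a summand of $A$ and $\nu A$, hence of $U$. So the modules of $\mG$ vanish at $i-1$. If one of them did not vanish at $i$, it would have the quotient $S_i$. But $\nu S_i=(\Psi S_i)[1]\in\mF[1]$, so $S_i\notin\mG$. Thus $T'$ contains $\Sigma^2(i-1)$ and $\Sigma^2i$, and these arcs bound a contact.
\end{proof}

\begin{lem}\label{first}
Let a step of the first kind be large at $h$.
\begin{itemize}
\item[(a)] Let $h$ be a puncture $p$, tagged plain in $T$. Then all runs at $p$ are even, and every triangulation in the interval $[U,\sigma A]$ is notched at $p$.
\item[(b)] Let $h$ be the core, and put $\rho=\sigma\prod_e\mathrm{Tw}_e^{-1}$. Then $U\ge\rho A\ge\sigma A$. No contact of $T$ belongs to $T'$, and $T'$ shares a contact with the triangulation of $\rho A$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{kinds}, every simple $S\in\mF$ has $\Phi S\ne0$. So Lemma~\ref{table}(a),(d) lead from a spoke through an infinite sequence of arcs whose simples lie in $\mF$.

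(a) The sequence passes from $i$ to $i-1$ across a spike, and to $i-2$ across two contacts. It goes round $p$. So all runs are even, and $S_i\in\mF$ whenever $i$ follows a spike. Let $0,\dots,\ell$ be the spokes of a run. Let $L_j$ be the module of length two with top $S_{2j-1}$ and socle $S_{2j}$. Lemma~\ref{table}(a) gives $L_{\ell/2}\in\mF$ and $\nu^{-1}L_{j+1}=L_j$ for $j\ge1$. So all $L_j$ lie in $\mF$. Hence $\mF$ contains a module $M$ whose composition factors are the simples of the spokes at $p$, each once. Let $U''\in[U,\sigma A]$ have the triangulation $T''$. Then $M$ lies in its torsion-free class, and \eqref{tags} gives $\sum_{\gamma\in T''}\epsilon_p(\gamma)=\chi(U'',M)<0$.

(b) The sequence moves clockwise round the whole boundary. It passes the boundary side of a contact only by a move from $i$ to $i-2$. So every contact has a side whose simple lies in $\mF$, and this side is not in $T'$.

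The complex $\rho A$ is the smallest silting complex between $\sigma A[-1]$ and $\sigma A$ which contains the core projectives. Hence $U\ge\rho A$. Take $\mG$ as in Lemma~\ref{persist}. Its modules vanish on the core, and $\rho$ agrees with $\sigma$ on all modules with this property.

Our sequence must reach a spoke $i$ which follows a letter $\sB$. Since $\Phi S_i\ne0=\Psi S_i$, its position is $\sB|\sC\sC$. Now $\rho S_i=(\Phi S_i)[1]\in\mF[1]$, and $\rho S_{i+1}$ is a module because $\Phi S_{i+1}=0$. So $S_i,S_{i+1}\notin\mG$. All arrows into $i$ come from the core, and the only arrow into $i+1$ comes from $i$. Hence the modules of $\mG$ vanish at $i$ and $i+1$. Thus $\rho P_i$ and $\rho P_{i+1}$ are summands of $U$. Their arcs bound a contact, since the isomorphism of quivers given by $\rho$ is induced by a homeomorphism.
\end{proof}

\begin{prop}\label{invariant}
Every step preserves the parameters.
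\end{prop}

\begin{proof}
We first show that the data at a hub $h$ are preserved. By Lemmas~\ref{core} and \ref{passive} and mirror symmetry, we may assume that the step is large at $h$. The pattern at $h$ is then neither $\sS$ nor $\sS\sC$, by Lemmas~\ref{table}(c) and \ref{first}(a). So $q(T)<0$. Let $\rho$ be $\nu$ in the situation of Lemma~\ref{second}, $\sigma$ in that of Lemma~\ref{first}(a), and as stated in that of Lemma~\ref{first}(b). The interval $[A,\rho A]$ is finite by Lemma~\ref{finite}. Extend our step to a chain of steps
\[ T\to T'\to\dots\to T_\rho \]
ending at $\rho A$. All its members have the same hubs, and $T_\rho$ has the same data at $h$ as $T$.

No later step of the chain, and no mirror of one, is large at $h$. Such a step would be of the same kind as $T\to T'$. In the situation of Lemma~\ref{first}(a) it would reverse the tag at $p$, but $T',\dots,T_\rho$ are all notched. In the other two situations it would remove every contact at $h$. But $T'$ and $T_\rho$ share such a contact, which therefore belongs to all of $T',\dots,T_\rho$.

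So each later step is passive at $h$ or one of (F1)--(F5). Hence $T'$ has the same data at $h$ as $T_\rho$, and thus as $T$. If $T$ is not joined, then $t(T)=t(T')$ follows from Proposition~\ref{normal} and Lemma~\ref{glue}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Algebras with the same parameters are derived equivalent by Proposition~\ref{normal}. Conversely, let $A_T$ and $A_{T'}$ be derived equivalent. Suppose first that neither triangulation is joined and that all four numbers $w_p$ equal $1$. Then the pairs $\{\pi_p,\pi_{p'}\}$ agree, and $t(T)=t(T')$ by Proposition~\ref{normal} and Lemma~\ref{glue}(b). Otherwise one of them, say $T$, is not of this form. By Proposition~\ref{invariant} and Lemma~\ref{qD}, we have $q<0$ for everything obtained from $T$ by steps. Propositions~\ref{factor} and \ref{invariant} now show that the parameters agree.
\end{proof}

\begin{rmk}\label{D4}
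For $n=4$ different triangulations can have the same quiver. Listing the triangulations with $N=2$ gives five algebras which are not hereditary. They come from the patterns $\sC\sB\sC\sB$, $\sS\sC\sC$ (the other puncture being self-folded), $\sC\sC\sB\sB$, $\sS_0\sB\sB$ and $\sS_0\sB$. By Lemma~\ref{basis}, the derived invariant $\det(xC_T-C_T^{\mathsf T})$ equals $(x-1)^3$ times
\[ 2(x+1)^2,\qquad2(x^2+3x+1),\qquad3(x+1)^2,\qquad4(x^2+x+1),\qquad4(x^2+1), \]
respectively. So each forms a class by itself, and the hereditary algebras form the sixth class.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thmA}]
Good exchanges give derived equivalences by Proposition~\ref{good}. Conversely, let the two algebras be derived equivalent. As good exchanges can be undone, we may interchange them.

If one is hereditary, the other has finite global dimension and is hereditary by (C1). They are then related by reflections at sinks and sources, which are good exchanges. If one has type $\tilde A$, then both are gentle \cite{SZ}, so both have type $\tilde A$ \cite{ABCP}. They are connected by two-term tilting complexes with cluster tilted endomorphism algebras, by \cite[Theorem 5.5 and the proof of Lemma 5.4]{Ba}. If one has type $\tilde E$ and is not hereditary, then no algebra obtained from it by steps is hereditary. So Lemma~\ref{typeE} and Proposition~\ref{factor} apply. In the remaining case both have type $\tilde D_n$, for the same $n$. Here we use Theorem~\ref{thmB} and Proposition~\ref{normal}, or Remark~\ref{D4}.
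\end{proof}

For a non-hereditary algebra of type $\tilde E$, all steps lie in the finite intervals $[A,\sigma A]$ and $[A,\nu A]$. These can be enumerated by mutation, and each member is tested by the equation $GC_TG^{\mathsf T}=C_{T'}$. The mutation class is finite, so this determines the derived equivalence classes in finitely many operations.

\begin{thebibliography}{99}\small
\bibitem{AIR} T. Adachi, O. Iyama, I. Reiten, $\tau$-tilting theory, Compos. Math. 150 (2014).
\bibitem{APS} C. Amiot, P.-G. Plamondon, S. Schroll, A complete derived invariant for gentle algebras via winding numbers and Arf invariants, Selecta Math. 29 (2023).
\bibitem{ABCP} I. Assem, T. Br\"ustle, G. Charbonneau-Jodoin, P.-G. Plamondon, Gentle algebras arising from surface triangulations, Algebra Number Theory 4 (2010).
\bibitem{BKL} M. Barot, D. Kussin, H. Lenzing, The cluster category of a canonical algebra, Trans. Amer. Math. Soc. 362 (2010).
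\bibitem{Ba} J. Bastian, Mutation classes of $\tilde A_n$-quivers and derived equivalence classification of cluster tilted algebras of type $\tilde A_n$, arXiv:0901.1515.
\bibitem{BHLE} J. Bastian, T. Holm, S. Ladkani, Derived equivalence classification of the cluster-tilted algebras of Dynkin type $E$, arXiv:0906.3422.
\bibitem{BHLD} J. Bastian, T. Holm, S. Ladkani, Towards derived equivalence classification of the cluster-tilted algebras of Dynkin type $D$, arXiv:1012.4661.
\bibitem{BB} G. Bobi\'nski, A. B. Buan, The algebras derived equivalent to gentle cluster tilted algebras, arXiv:1009.1032.
\bibitem{BS} T. Bridgeland, I. Smith, Quadratic differentials as stability conditions, Publ. Math. IH\'ES 121 (2015).
\bibitem{BY} T. Br\"ustle, D. Yang, Ordered exchange graphs, in: Advances in Representation Theory of Algebras, EMS, 2013.
\bibitem{BMRRT} A. B. Buan, R. Marsh, M. Reineke, I. Reiten, G. Todorov, Tilting theory and cluster combinatorics, Adv. Math. 204 (2006).
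\bibitem{BMR} A. B. Buan, R. Marsh, I. Reiten, Cluster-tilted algebras, Trans. Amer. Math. Soc. 359 (2007).
\bibitem{BV} A. B. Buan, D. F. Vatne, Derived equivalence classification for cluster-tilted algebras of type $A_n$, J. Algebra 319 (2008).
\bibitem{DIJ} L. Demonet, O. Iyama, G. Jasso, $\tau$-tilting finite algebras, bricks, and $g$-vectors, Int. Math. Res. Not. (2019).
\bibitem{EM} E. A. Elrifai, H. R. Morton, Algorithms for positive braids, Quart. J. Math. 45 (1994).
\bibitem{FGPPP} X. Fang, M. Gorsky, Y. Palu, P.-G. Plamondon, M. Pressland, Extriangulated ideal quotients, with applications to cluster theory and gentle algebras, arXiv:2308.05524.
\bibitem{FST} S. Fomin, M. Shapiro, D. Thurston, Cluster algebras and triangulated surfaces I, Acta Math. 201 (2008).
\bibitem{GL} W. Geigle, H. Lenzing, A class of weighted projective curves arising in representation theory of finite dimensional algebras, Lecture Notes in Math. 1273, 1987.
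\bibitem{KR} B. Keller, I. Reiten, Cluster-tilted algebras are Gorenstein and stably Calabi--Yau, Adv. Math. 211 (2007).
\bibitem{LF} D. Labardini-Fragoso, Quivers with potentials associated to triangulated surfaces, Proc. London Math. Soc. 98 (2009).
\bibitem{La} S. Ladkani, Perverse equivalences, BB-tilting, mutations and applications, arXiv:1001.4765.
\bibitem{Op} S. Opper, On auto-equivalences and complete derived invariants of gentle algebras, arXiv:1904.04859.
\bibitem{QZ} Y. Qiu, Y. Zhou, Cluster categories for marked surfaces: punctured case, Compos. Math. 153 (2017).
\bibitem{Re} N. Reading, Universal geometric cluster algebras from surfaces, Trans. Amer. Math. Soc. 366 (2014).
\bibitem{Ri} J. Rickard, Derived equivalences as derived functors, J. London Math. Soc. 43 (1991).
\bibitem{SZ} J. Schr\"oer, A. Zimmermann, Stable endomorphism algebras of modules over special biserial algebras, Math. Z. 244 (2003).
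\bibitem{ST} P. Seidel, R. Thomas, Braid group actions on derived categories of coherent sheaves, Duke Math. J. 108 (2001).
\end{thebibliography}

\end{document}
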